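# Convex hulls for low-rank optimization with indicators and bounded variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atamtürk and Gómez described the closed convex hull of the epigraph of a rank-one quadratic with indicators, assuming that the nonnegative continuous variables have no upper bounds. We remove this assumption. For equal bounds we give the hull in closed form, for every convex rank-one function and under matroid constraints on the indicators. In the quadratic case it has a conic quadratic formulation of linear size. For arbitrary bounds and rank $k$ we construct a formulation of size $(n/\epsilon)^{O(k)}$ that lies between the hull and the hull with bounds enlarged by the factor $1+\epsilon$. The construction extends to diagonal-plus-low-rank quadratics. Its exponent is optimal up to a constant factor, even among semidefinite formulations.

## 1. Introduction

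Consider the problem

$$\min\{a'x+b'y+y'Qy:\ 0\le y_i\le u_ix_i,\ i\in N;\ x\in Z\},\tag{1}$$

where $N=\{1,\dots,n\}$, $Q\succeq0$ and $Z\subseteq\{0,1\}^N$. In portfolio selection, for instance, $u$ holds position limits, $Z$ is a cardinality constraint, and $Q$ is a low-rank matrix plus a diagonal one.

Strong relaxations of (1) are built from convex hulls of simple terms of the objective, beginning with the perspective of a univariate term [10]. Atamtürk and Gómez [1] obtain the hull of a rank-one quadratic with $y\ge0$, both in the original space and through exponentially many conic quadratic inequalities. Han and Gómez [15] extend this result to all convex rank-one functions, give a linear-size formulation, and treat rank $k$ with $O(n^k)$ disjuncts. Shafiee and Kılınç-Karzan [25] admit constraints on $x$ in rank one, reducing the question to the hull of an auxiliary binary set. Choi et al. [8] use decision diagrams for low-rank quadratics with free variables.

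All of these descriptions take $u=\infty$, and the complexity results in [15] indicate that further constraints on $y$ destroy tractability. For bounded variables, Bienstock and Chen [6] give an approximation algorithm, though not a convexification, whose solutions may violate the coupling constraints by an additive amount. In the linear case, hulls are known for single-node flow sets with constant capacities [21, 27]. Approximate formulations are known for knapsack sets and related sets [5, 14].

### Contributions

For $A\in\mathbb R^{k\times n}$, a closed convex function $f$ and $u\in(0,\infty]^N$, we study

$$X(u)=\{(x,y,t)\in Z\times\mathbb R_+^N\times\mathbb R:\ f(Ay)\le t,\ y\le u,\ y_i(1-x_i)=0,\ i\in N\}.$$

The set in [1] has $k=1$, $f(s)=s^2$, $Z=\{0,1\}^N$ and $u=\infty$.

First, we treat rank one with equal bounds exactly. Theorem 1 gives the hull in the original variables for every finite convex $f$. It allows generalized matroid constraints on each sign class, and it yields the rank-one descriptions of [1, 15] as the bounds tend to infinity. For quadratics, separation takes $O(n\log n)$ time, and $3n$ three-dimensional cones suffice (Theorem 2).

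Second, we treat arbitrary bounds and arbitrary rank. Theorem 3 gives a formulation of size $(n/\epsilon)^{O(k)}$ for a set $K$ with

$$\operatorname{conv}X(u)\subseteq K\subseteq\operatorname{cl\,conv}X((1+\epsilon)u).\tag{2}$$

Neither $f$ nor any constraint encoded in $f$ is relaxed, and the size does not depend on the entries of $A$ and $u$. For $u=\infty$ the formulation is exact up to closure. The theorem also admits separable terms and constraints on $x$. This gives a fully polynomial multiplicative approximation of the hull for portfolio models with a fixed number of factors (Corollary 1).

Third, we show that one cannot ask for substantially more. Semidefinite formulations satisfying (2) need size $(n/\epsilon)^{\Omega(k)}$ in the worst case (Theorem 4). In particular, the exponent in [15] is optimal up to a constant factor, and with arbitrary bounds there is no compact exact formulation even in rank one. The dependence on $\epsilon$ in this lower bound uses a recent preprint [20]. No other result of the paper depends on it.

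**Example 1.** Let $t\ge(y_1-y_2)^2$ and $0\le y\le x$, and take $x=y=(\frac12+\delta,\frac12)$ with $0<\delta<\frac12$. The hull in [1], intersected with $y\le x$, requires only $t\ge\delta^2/(\frac12+\delta)$. Theorem 1 requires $t\ge\delta$. For $\delta=0.01$ the two bounds are about $0.0002$ and $0.01$, and their ratio is unbounded as $\delta\to0$.

### Outline

Section 2 collects tools. Sections 3 and 4 treat equal bounds, and §5 treats the general case. Section 6 contains the lower bounds, and §7 concludes.

### Notation

We assume $n\ge2$ and write $v(S)=\sum_{i\in S}v_i$, $a_+=\max\{a,0\}$ and $0/0=0$. The $i$-th column of $A$ is $A_i$, and $\circ$ is the entrywise product. All random variables take finitely many values. Thus a point lies in the convex hull of a set exactly when it is the mean of a random point of that set.

## 2. Preliminaries

### 2.1. Disjunctive formulations

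Let $K_1,\dots,K_q$ be nonempty closed convex sets. Their *disjunctive formulation* is

$$z=\sum_lz^l,\qquad z^l\in\mu_lK_l,\qquad \mu\ge0,\qquad \sum_l\mu_l=1,$$

where $0K_l$ denotes the recession cone. Its projection onto $z$ lies between the convex hull of $\bigcup_lK_l$ and the closure of that hull. If the sets have a common recession cone, the convex hull is closed and all three sets coincide [4, 7], [22, §9].

### 2.2. Generalized matroids and rounding

A set $Z\subseteq\{0,1\}^N$ is a *generalized matroid* if it is the projection onto $N$ of the incidence vectors of the bases of a matroid on a superset of $N$. Equivalently, $Z$ is nonempty and every edge direction of $\operatorname{conv}Z$ has at most one positive and at most one negative entry [11, 26]. Examples are the cube, cardinality constraints, and the independent sets of a matroid.

An integer pair $(W,\Lambda)$ is a *rounding* of a real pair $(w,\lambda)$ if each of $W$, $\Lambda$, $W+\Lambda$ is the floor or ceiling of $w$, $\lambda$, $w+\lambda$, respectively. The roundings of a pair are at most three corners of a unit square, so they are affinely independent. Hence all random roundings of $(w,\lambda)$ with mean $(w,\lambda)$ have the same law.

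**Lemma 1.**

(a) *Let $(w_j,\lambda_j)$, $j\in J$, be real pairs with $w(J)$ and $\lambda(J)$ integer. They have jointly distributed random roundings $(W_j,\Lambda_j)$ with means $(w_j,\lambda_j)$ such that $W(J)=w(J)$ and $\Lambda(J)=\lambda(J)$.*

(b) *Let $Z$ be a generalized matroid, $x\in\operatorname{conv}Z$, $w,\lambda\ge0$ and $w+\lambda\le x$. There are random binary vectors $(\xi,W,\Lambda)$ with mean $(x,w,\lambda)$ such that $\xi\in Z$, $W+\Lambda\le\xi$, and $(W(N),\Lambda(N))$ is a rounding of $(w(N),\lambda(N))$.*

*Proof.* Integer bounds on sums over the members of two laminar families define an integral polyhedron. This remains true if one family is replaced by a matroid base polytope [9].

For (a), one family consists of the singletons and the pairs, and the other of the two totals.

For (b), replace each $i\in N$ in the underlying matroid by three parallel copies, with weights $w_i$, $\lambda_i$ and $x_i-w_i-\lambda_i$. These weights extend to a point of the new base polytope. The rounding conditions are integer bounds on a laminar family of three sets. Write the point as the mean of random integer points satisfying these bounds, and let $\xi_i$ be the sum over the three copies of $i$. ∎

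## 3. Convex hull for equal bounds

Let $(N^+,N^-)$ partition $N$, and put $s=y(N^+)-y(N^-)$. Let $f:\mathbb R\to\mathbb R$ be convex with right derivative $f'$, and consider

$$X^1=\{(x,y,t):\ x\in Z,\ 0\le y\le x,\ f(s)\le t\}.$$

After scaling, this covers $f(c'y)$ whenever $|c_i|u_i$ is the same for all $i$. Unless stated otherwise, $Z=Z^+\times Z^-$, where $Z^+$ and $Z^-$ are generalized matroids on $N^+$ and $N^-$.

For a point with $0\le y\le x\le1$, put $m=\lfloor s\rfloor$, $r=s-m$, and

$$(\bar p_i,\bar q_i)=\begin{cases}(y_i,\ x_i-y_i),&i\in N^+,\\(x_i-y_i,\ y_i),&i\in N^-.\end{cases}$$

For $p,q\in\mathbb R^N_+$ and $\theta\in[0,1]$, let

$$\psi_{p,q}(\theta)=\sum_{i\in N}\min\{(1-\theta)p_i,\theta q_i\},\qquad T(\theta)=\min\{(1-\theta)r,\theta(1-r)\},$$

and write $\psi=\psi_{\bar p,\bar q}$. We show that the hull is described by

$$\Phi(x,y)=f(s)+\int_{(0,1)}\big(T(\theta)-\psi(\theta)\big)_+\,df'(m+\theta).\tag{3}$$

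### 3.1. A convex valid inequality

The function $\Phi$ is an integral of mixed-integer rounding inequalities [19].

**Proposition 1.** *The function $\Phi$ is convex on $\{0\le y\le x\le1\}$, and $\Phi(x,y)=f(s)$ whenever $x$ is binary.*

*Proof.* For $c\in\mathbb R$, put $j=\lfloor c\rfloor$, $\theta=c-j$, and

$$h_c(x,y)=\max\{(s-c)_+,\ (1-\theta)(s-j)-\psi(\theta)\}.$$

Since $\psi(\theta)$ is concave in $(x,y)$, the function $h_c$ is convex. Moreover,

$$h_c-(s-c)_+=\big(\min\{(1-\theta)(s-j),\theta(j+1-s)\}-\psi(\theta)\big)_+,$$

which vanishes unless $j=m$ and $\theta>0$. As $s\ge-n$, Taylor's formula for $f$ at $-n$ gives

$$\Phi(x,y)=f(-n)+f'(-n)(s+n)+\int_{(-n,\infty)}h_c(x,y)\,df'(c).\tag{4}$$

Thus $\Phi$ is convex.

Now let $x$ be binary and fix $\theta$. Choose $S\subseteq N$ with $\psi(\theta)=(1-\theta)\bar p(S)+\theta\bar q(N\setminus S)$. We have

$$s=z+\bar p(S)-\bar q(N\setminus S),\qquad\text{where } z=x(N\setminus S)-x(N^-)\in\mathbb Z.$$

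If $z\le m$, then $r\le\bar p(S)$. If $z\ge m+1$, then $1-r\le\bar q(N\setminus S)$. In both cases $T(\theta)\le\psi(\theta)$. ∎

### 3.2. Convex combinations that attain the inequality

Call $(p,q)$ *admissible* if

$$0\le p\le\bar p,\qquad 0\le q\le\bar q,\qquad p(N)\le r,\qquad q(N)\le1-r.$$

For such a pair, put $\lambda_i=p_i+q_i$, $\theta_i=p_i/\lambda_i$, $p_0=r-p(N)$ and $q_0=1-r-q(N)$. Let $\nu_{p,q}$ be the law with mass $\lambda_i$ at $m+\theta_i$ for each $i\in N$, mass $p_0$ at $m+1$, and mass $q_0$ at $m$. Its mean is $s$.

**Proposition 2.** *Let $x\in\operatorname{conv}Z$, $0\le y\le x$, and let $(p,q)$ be admissible. Then $(x,y)$ is the mean of a random $(\xi,Y)$ such that $\xi\in Z$, $0\le Y\le\xi$, and $Y(N^+)-Y(N^-)$ has law $\nu_{p,q}$.*

*Proof.* Put $w_i=y_i-p_i$ on $N^+$ and $w_i=y_i-q_i$ on $N^-$. Admissibility gives $w\ge0$ and $w+\lambda\le x$. Consider the four pairs

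$$\big(w(N^+),\lambda(N^+)\big),\quad\big(-w(N^-)-\lambda(N^-),\lambda(N^-)\big),\quad(-p_0,p_0),\quad(0,q_0).$$

Their first coordinates sum to $s-r=m$, and their second coordinates sum to $1$. Round them jointly by Lemma 1(a). The roundings of the last two pairs have the form $(-\Lambda',\Lambda')$ and $(0,\Lambda'')$.

Next apply Lemma 1(b) to $N^+$ and to $N^-$. The map $(w,\lambda)\mapsto(-w-\lambda,\lambda)$ preserves roundings. By uniqueness of the law of a rounding, the pairs

$$\big(W(N^+),\Lambda(N^+)\big)\quad\text{and}\quad\big(-W(N^-)-\Lambda(N^-),\Lambda(N^-)\big)$$

have the same respective laws as the first two roundings. We may therefore draw the four roundings first, and then draw each block of $(\xi,W,\Lambda)$ conditionally on its pair. This gives

$$\Lambda(N)+\Lambda'+\Lambda''=1,\qquad W(N^+)-W(N^-)-\Lambda(N^-)=m+\Lambda'.$$

Set $Y_i=W_i+\theta_i\Lambda_i$ on $N^+$ and $Y_i=W_i+(1-\theta_i)\Lambda_i$ on $N^-$. Then $0\le Y\le\xi$, $\mathbb EY=y$, and

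$$Y(N^+)-Y(N^-)=m+\Lambda'+\sum_{i\in N}\theta_i\Lambda_i.$$

Exactly one of the $\Lambda_i$, $\Lambda'$, $\Lambda''$ equals one, and their means are $\lambda_i$, $p_0$, $q_0$. So this sum has law $\nu_{p,q}$. ∎

The best admissible pair is found by clipping the ratios $\bar p_i/\bar q_i$ from above and from below, as in Huber's least favorable distributions [16].

**Proposition 3.** *The value $\Phi(x,y)$ is the minimum of $\int f\,d\nu_{p,q}$ over admissible pairs. One pair attains the minimum for all $f$.*

*Proof.* For $\theta\in(0,1)$,

$$\int(z-m-\theta)_+\,d\nu_{p,q}(z)=(1-\theta)p_0+\sum_{i\in N}\big((1-\theta)p_i-\theta q_i\big)_+=(1-\theta)r-\psi_{p,q}(\theta).$$

Since $(1-\theta)r-(r-\theta)_+=T(\theta)$, Taylor's formula at $m$ yields

$$\int f\,d\nu_{p,q}=f(s)+\int_{(0,1)}\big(T(\theta)-\psi_{p,q}(\theta)\big)\,df'(m+\theta).$$

Admissibility implies $\psi_{p,q}\le\min\{T,\psi\}$. It remains to attain equality for all $\theta$ at once.

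We first find $0\le p\le\bar p$ with $p(N)\le r$ and

$$\psi_{p,\bar q}(\theta)=\min\{(1-\theta)r,\psi(\theta)\}.\tag{5}$$

Replace $\bar p_i$ by zero wherever $\bar q_i=0$, which does not change $\psi$. If now $\bar p(N)\le r$, take $p=\bar p$. Otherwise, choose $\kappa\ge0$ so that the numbers $p_i=\min\{\bar p_i,\kappa\bar q_i\}$ sum to $r$. Then $\psi_{p,\bar q}(\theta)$ is at most both terms on the right of (5). It equals the first term if $\theta\ge(1-\theta)\kappa$, and the second otherwise. This proves (5).

Apply the same step to the pair $(p,\bar q)$, with the roles of the two vectors interchanged and with $1-r$ and $1-\theta$ in place of $r$ and $\theta$. We obtain $0\le q\le\bar q$ with $q(N)\le1-r$ and

$$\psi_{p,q}(\theta)=\min\{\theta(1-r),\psi_{p,\bar q}(\theta)\}=\min\{T(\theta),\psi(\theta)\}.\qquad∎$$

**Theorem 1.** *Let $Z=Z^+\times Z^-$ be a product of generalized matroids on $N^+$ and $N^-$. Then*

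$$\operatorname{conv}X^1=\{(x,y,t):\ x\in\operatorname{conv}Z,\ 0\le y\le x,\ t\ge\Phi(x,y)\}.$$

*Proof.* By Proposition 1, the right side is convex and contains $X^1$. By Propositions 2 and 3, each of its points is the mean of a random point of $X^1$. ∎

The function $\Phi$ does not depend on $Z$. For a single sign class, this property characterizes generalized matroids.

**Proposition 4.** *Let $N^-=\emptyset$ and let $f$ be strictly convex. If $Z\ne\emptyset$ is not a generalized matroid, the conclusion of Theorem 1 fails.*

*Proof.* Some edge $[z,z']$ of $\operatorname{conv}Z$ has $z_i=z_j=1$ and $z'_i=z'_j=0$ for two indices $i\ne j$. Take $x=(z+z')/2$, $y_i=y_j=1/2$, and $y$ zero elsewhere. Then $s=1$ and $\Phi(x,y)=f(1)$. Any random point of $X^1$ with mean $(x,y,t)$ has $\xi=z'$ with probability $1/2$, and in that event $Y=0$. Strict convexity forces $t>f(1)$. ∎

### 3.3. Previous results as special cases

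Let $Z=\{0,1\}^N$ and replace $y\le x$ by $y\le ux$ for a scalar $u$. The unbounded set is the increasing union of these sets. Fix a point with $x>0$ and, by symmetry, $s\ge0$. Apply (3) to $y/u$ and the function $z\mapsto f(uz)$, and substitute $c=\theta u$. The resulting integrand is at most $s$, and it vanishes for $c\ge\max_iy_i/x_i$. By bounded convergence, as $u\to\infty$ the inequality becomes

$$t\ge f(s)+\int_{(0,\infty)}\Big(\min\{s,c\}-\sum_{i\in N^+}\min\{y_i,cx_i\}\Big)_+df'(c).$$

This is the rank-one hull of [1, 15] as a single formula. The sets $L$ and $U$ of [1] consist of the indices whose ratios $y_i/x_i$ lie below and above the interval on which the integrand is positive.

For $f(s)=(s-b)_+$ we have $\Phi=h_b$. The face $t=0$ is then the constant-capacity single-node flow set, and $h_b\le0$ expresses its flow cover inequalities [21, 27].

## 4. Explicit form of the inequalities

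In this section $f(s)=s^2$. Let $\ell_j(s)=(2j+1)s-j(j+1)$ be the secant of $f$ through $j$ and $j+1$.

### 4.1. Inequalities and separation in the original space

**Proposition 5.** *The inequality $t\ge\Phi(x,y)$ is equivalent to the linear inequalities*

$$\begin{aligned}t\ge{}&\ell_j(s)-\theta_L^2(j+1-s)-(1-\theta_U)^2(s-j)\\&-\sum_{i\in N}\Big[(\vartheta_i^2-\theta_L^2)\,\bar q_i+\big((1-\vartheta_i)^2-(1-\theta_U)^2\big)\bar p_i\Big],\end{aligned}\tag{6}$$

*taken over all integers $|j|\le n$ and all $0\le\theta_L\le\vartheta_i\le\theta_U\le1$. A most violated one can be found in $O(n\log n)$ time.*

*Proof.* In (4), bound $h_c$ from below by $s-c$ for $c<j+\theta_L$, by $0$ for $c>j+\theta_U$, and by $(1-\theta)(s-j)-\psi(\theta)$ in between. Bound the $i$-th term of $\psi(\theta)$ from above by $\theta\bar q_i$ for $\theta<\vartheta_i$, and by $(1-\theta)\bar p_i$ otherwise. Integration gives (6).

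At a given point, $\psi(\theta)/\theta$ is nonincreasing and $\psi(\theta)/(1-\theta)$ is nondecreasing. Hence $\{\theta\in(0,1):\psi(\theta)<T(\theta)\}$ is empty or an interval containing $r$. Let $\theta_L$ and $\theta_U$ be its endpoints, or let both equal $r$ if it is empty. Take $j=m$, and let $\vartheta_i$ be the projection of $\bar p_i/x_i$ onto $[\theta_L,\theta_U]$. All the bounds above are then tight. The endpoints are found by sorting the breakpoints $\bar p_i/x_i$ of $\psi$. ∎

### 4.2. A conic quadratic formulation of linear size

A disjunction over $m$ would use order $n^2$ cones. We show that it suffices to know $m$ modulo $3$. All congruences below are modulo $3$.

For $c\in\{0,1,2\}$, introduce a variable $\sigma_j$ for each integer $j\in[-n,n+1]$ with $j\equiv c$ or $j\equiv c+1$. Let $K_c$ be the set of $(x,y,t)$ with $0\le y\le x\le1$ for which the following system has a solution $\sigma,p,q,\tau\ge0$:

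$$\begin{gathered}t\ge\sum_jj^2\sigma_j-p(N)+\tau(N),\qquad p_i^2\le\tau_i(p_i+q_i),\quad i\in N,\\ \sum_j\sigma_j=1,\qquad\sum_jj\sigma_j=s,\qquad p\le\bar p,\qquad q\le\bar q,\\ p(N)\le\sum_{j\equiv c+1}\sigma_j,\qquad q(N)\le\sum_{j\equiv c}\sigma_j.\end{gathered}$$

**Theorem 2.** *We have $K_0\cup K_1\cup K_2=\{(x,y,t):0\le y\le x\le1,\ t\ge\Phi(x,y)\}$. Hence $\operatorname{conv}X^1$ is described by $x\in\operatorname{conv}Z$, $3n$ three-dimensional rotated cones, and $O(n)$ variables and linear constraints.*

*Proof.* Fix $(x,y)$, and for $\alpha\in[0,1]$ define

$$\Gamma(\alpha)=\max\Big\{\sum_{i\in N}\frac{p_iq_i}{p_i+q_i}:\ 0\le p\le\bar p,\ 0\le q\le\bar q,\ p(N)\le\alpha,\ q(N)\le1-\alpha\Big\}.$$

Proposition 3 gives $\Phi=\ell_m(s)-\Gamma(r)$. The partial derivatives of each summand lie in $[0,1]$, so $\Gamma$ is $1$-Lipschitz. Also $\Gamma(0)=\Gamma(1)=0$.

For fixed $\sigma$, the least feasible $t$ in the system is $\ell_m(s)+\Delta-\Gamma(\alpha)$, where

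$$\alpha=\sum_{j\equiv c+1}\sigma_j,\qquad\Delta=\sum_j\sigma_j(j-m)(j-m-1).$$

The choice $c\equiv m$, $\sigma_m=1-r$, $\sigma_{m+1}=r$ attains $\Phi$. It remains to show that $\Gamma(\alpha)\le\Gamma(r)+\Delta$ always holds. Note that every term of $\Delta$ is nonnegative.

*Case 1: $c\equiv m$.* Put $d=j-m$. Then $\alpha-r$ is the $\sigma$-average of the quantity that equals $-d$ for $d\equiv0$ and $1-d$ for $d\equiv1$. In both cases its absolute value is at most $d(d-1)$. Thus $|\alpha-r|\le\Delta$, and the Lipschitz property applies.

*Case 2: $c\not\equiv m$.* One of the classes $c$ and $c+1$ is the class of $m+2$, and $(j-m)(j-m-1)\ge2$ on that class. Thus $\Gamma(\alpha)\le\min\{\alpha,1-\alpha\}\le\Delta$.

The union is convex by Proposition 1, and the three sets have the same recession cone. Their disjunctive formulation therefore describes the union exactly. ∎

## 5. Arbitrary bounds and arbitrary rank

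We now encode the bounds in separable terms. The data are as follows.

- The function $f:\mathbb R^k\to\mathbb R\cup\{\infty\}$ is proper, closed and convex.
- Each $\phi_i:\mathbb R\to\mathbb R\cup\{\infty\}$ is polyhedral convex with $\phi_i(0)=0$. The set $V_i$ consists of $0$, the kinks of $\phi_i$ and the finite endpoints of its domain, and $|V_i|\le P$.
- The set $Z$ is given by a binary decision diagram of width $\omega$. This is a layered graph, with at most $\omega$ nodes per layer and two arcs out of each node, whose paths spell the points of $Z$. The cube has width $1$, and a cardinality constraint has width at most $n+1$.

Consider

$$H=\Big\{(x,y,t)\in Z\times\mathbb R^N\times\mathbb R:\ f(Ay)+\sum_{i\in N}\phi_i(y_i)\le t,\ y_i(1-x_i)=0,\ i\in N\Big\}.$$

Let $H^\epsilon$ be the same set with each $\phi_i$ replaced by $\phi_i^\epsilon(z)=(1+\epsilon)\phi_i(z/(1+\epsilon))$. If $\phi_i$ is zero on $[0,u_i]$ and infinite elsewhere, then $P\le2$, $H=X(u)$ and $H^\epsilon=X((1+\epsilon)u)$. Convexity and $\phi_i(0)=0$ give

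$$\phi_i^\epsilon(\gamma z)\le\gamma\phi_i(z)\qquad\text{for }0\le\gamma\le1+\epsilon\text{ and }z\in\operatorname{dom}\phi_i.\tag{7}$$

### 5.1. The formulation

We use three known devices: the sparsification argument of [15], a rounded dynamic program [17], and a basis of maximum volume [3]. The additional step is to let the basis variables cancel the rounding error. This keeps $Ay$ constant across the terms of a convex combination without changing the mean of $y$.

**Lemma 2.** *Every point of $H$ is a convex combination of points of $H$ in which $y_i\notin V_i$ for at most $k+1$ indices.*

*Proof.* Given $(x,y,t)\in H$, let $J_i=\{y_i\}$ if $y_i\in V_i$. Otherwise let $J_i$ be the closure of the component of $\mathbb R\setminus V_i$ that contains $y_i$. The polyhedron $R=\{z\in\prod_iJ_i:Az=Ay\}$ contains no line, because $0\in V_i$. Hence $R$ is the convex hull of its faces of dimension at most one.

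At a point of such a face, at most $k+1$ coordinates are interior to their intervals, since $k+2$ of them would allow a two-dimensional motion in $\ker A$. The function $f(Az)+\sum_i\phi_i(z_i)$ is affine on $R$, and $x_i=0$ implies $J_i=\{0\}$. The claim follows. ∎

Fix $0<\epsilon\le1$ and put $L=\lceil n/\epsilon\rceil$. A *type* $\pi=(I,B,v,\sigma)$ consists of:

- disjoint sets $I,B\subseteq N$ with $|I|\le k+1$;
- values $v_j\in V_j$, $j\in B$, such that the vectors $v_jA_j$ are linearly independent;
- a vector $\sigma\in\mathbb Z^B$ with $\|\sigma\|_\infty\le nL$.

For $i\notin I$, call $z\in V_i$ *allowed* if

$$zA_i=\sum_{j\in B}c_j(i,z)\,v_jA_j\qquad\text{with }\|c(i,z)\|_\infty\le1.$$

A *pattern* of type $\pi$ is a pair $(x,z)\in Z\times\mathbb R^{N\setminus I}$ such that $x_i=1$ on $I$, $z_j=v_j$ on $B$, each $z_i$ is allowed and satisfies $z_i(1-x_i)=0$, and

$$\sum_{i\notin I}\lfloor L\,c(i,z_i)\rfloor=\sigma,\tag{8}$$

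where the floor is taken coordinatewise. Let $\Pi_\pi$ be the convex hull of the vectors $(x,z,\sum_{i\notin I}\phi_i(z_i))$ over all patterns, and define

$$K_\pi=\Big\{(x,y,t):\ (x,y_{N\setminus I},\tau)\in\Pi_\pi,\ \ f(Ay)+\sum_{i\in I}\phi_i(y_i)+\tau\le t\ \text{ for some }\tau\Big\}.$$

**Proposition 6.** *We have $H\subseteq\operatorname{conv}\bigcup_\pi K_\pi$, and $K_\pi\subseteq\operatorname{conv}H^\epsilon$ for every type $\pi$.*

*Proof.* For the first inclusion, take a point as in Lemma 2 and let $I=\{i:y_i\notin V_i\}$. Among the vectors $y_iA_i$, $i\notin I$, choose a basis of their span that has maximum volume. Let $B$ index this basis, and put $v=y_B$. By Cramer's rule, every $y_i$ with $i\notin I$ is allowed. Define $\sigma$ by (8). Then the point lies in $K_\pi$.

For the second inclusion, let $(x,y,t)\in K_\pi$. There is a random pattern $(\xi,\zeta)$ with mean $(x,y_{N\setminus I})$ and $\mathbb E\sum_{i\notin I}\phi_i(\zeta_i)=\tau$. Put

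$$C=\sum_{i\notin I}c(i,\zeta_i),\qquad\delta=C-\mathbb EC.$$

By (8), $C_j$ always lies in $[\sigma_j/L,(\sigma_j+n)/L]$. Hence $\|\delta\|_\infty\le\epsilon$. Define

$$Y_i=\begin{cases}y_i,&i\in I,\\(1-\delta_i)v_i,&i\in B,\\\zeta_i,&\text{otherwise.}\end{cases}$$

Then $\mathbb EY=y$. Since $\xi=1$ on $I\cup B$, we also have $Y_i(1-\xi_i)=0$ for all $i$. Furthermore,

$$AY=\sum_{i\in I}y_iA_i+\sum_{j\in B}(C_j-\delta_j)v_jA_j$$

is not random, so $AY=Ay$.

By (7), $\mathbb E\phi_j^\epsilon(Y_j)\le\mathbb E(1-\delta_j)\phi_j(v_j)=\phi_j(v_j)$ for $j\in B$, and $\phi_i^\epsilon(Y_i)\le\phi_i(Y_i)$ for $i\notin B$. Therefore

$$\mathbb E\Big[f(AY)+\sum_{i\in N}\phi_i^\epsilon(Y_i)\Big]\le f(Ay)+\sum_{i\in I}\phi_i(y_i)+\tau\le t.\qquad∎$$

**Theorem 3.** *For $0<\epsilon\le1$ there is a set $K$ with*

$$\operatorname{conv}H\subseteq K\subseteq\operatorname{cl\,conv}H^\epsilon$$

*that is the projection of a system of $\omega(nP/\epsilon)^{O(k)}$ variables, linear constraints and epigraph constraints for the closed perspective of $f$. If every $\phi_i$ has bounded domain, then $K\subseteq\operatorname{conv}H^\epsilon$.*

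*Proof.* The patterns of a type are the source–sink paths of a layered graph whose nodes record a node of the decision diagram and a partial sum of (8). This graph has at most $n\omega(P+1)(2nL+1)^k$ arcs, and $\Pi_\pi$ is a linear image of its unit flow polytope. The number of types is at most

$$(n+1)^{k+1}(nP+1)^k(2nL+1)^k.$$

Let $K$ be the projection of the disjunctive formulation of the nonempty sets $K_\pi$, and apply Proposition 6. If the domains are bounded, all these sets have the $t$-ray as their recession cone, so no closure is needed. ∎

**Remark 1.** Suppose that the variables have only sign restrictions. Then $V_i=\{0\}$, $B=\emptyset$ and $H^\epsilon=H$, so the formulation is exact up to closure. It has $O(n^{k+1})$ disjuncts. This is a factor $n$ more than in [15], but it allows constraints on $x$.

### 5.2. Diagonal-plus-low-rank quadratics

Let $Q=FF'+D$ with $D=\operatorname{diag}(d)\succeq0$, and let $u$ be finite. Consider

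$$X_Q=\{(x,y,t):\ x\in Z,\ 0\le y\le u\circ x,\ Gy\le g,\ y'Qy\le t\}.$$

Let $k$ be the number of columns of $F$ plus the number of rows of $G$.

**Corollary 1.** *For $0<\epsilon,\eta<1/2$ there is a set $K\supseteq\operatorname{conv}X_Q$, with a conic quadratic formulation of size $\omega(n\epsilon^{-1}\log\eta^{-1})^{O(k)}$, that has the following properties.*

(a) *For each $(x,y,t)\in K$, the point $(x,y)$ is the mean of a random $(\xi,Y)$ with*

$$\xi\in Z,\quad0\le Y\le(1+\epsilon)u\circ\xi,\quad GY\le g,\quad(1-\epsilon)\,\mathbb E[Y'QY]\le t+2\eta^2u'Du.$$

(b) *Suppose that $u=\mathbf 1$, $d>0$, and $Gy\le g$ includes the budget constraint $y(N)=1$. If $\eta^2=\epsilon d_{\min}/(2n^2d_{\max})$, then every $(x,y,t)\in K$ satisfies*

$$\big(x,\ y,\ t/(1-2\epsilon)\big)\in\operatorname{conv}X_Q.$$

*Proof.* Stack $F'$ and $G$ to form $A$. Let $f(z,w)=\|z\|^2$ if $w\le g$, and $f(z,w)=\infty$ otherwise. Let $C_i$ consist of $0$ and the points $u_i(1+\epsilon)^{-l}$ for $0\le l\le\lceil\log_{1+\epsilon}\eta^{-1}\rceil$. On the domain $[0,u_i]$, put

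$$\phi_i(z)=d_i\max_{c\in C_i}(2cz-c^2)=d_i\big(z^2-\operatorname{dist}(z,C_i)^2\big).$$

Then $P=O(\epsilon^{-1}\log\eta^{-1})$ and $X_Q\subseteq H$. Since $\operatorname{dist}(z,C_i)\le\max\{\epsilon z,\eta u_i\}$, we have

$$\phi_i^\epsilon(z)\ge d_i\big((1-\epsilon)z^2-2\eta^2u_i^2\big).$$

Part (a) now follows from Theorem 3.

In (b), the conditions $Y\ge0$ and $Y(N)=1$ give $Y\le\xi$ and $Y'QY\ge d_{\min}/n$. Thus $2\eta^2u'Du\le\epsilon\,\mathbb E[Y'QY]$, and the claim follows from (a). ∎

## 6. Lower bounds

A *semidefinite formulation of size $q$* represents a set as an affine image of an affine section of the cone of $q\times q$ positive semidefinite matrices. Linear and conic quadratic formulations are special cases. Taking affine sections and projections does not increase the size.

Throughout this section, $f(z)=\|z\|^2$ and $Z=\{0,1\}^N$. Zero columns can be appended to $A$ without affecting the arguments. For a vector $\beta$, we use the hyperplane

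$$t=2\beta'Ay-\|\beta\|^2.\tag{9}$$

If the mean of a random point of $X(u)$ satisfies (9), then $\mathbb E\|AY-\beta\|^2\le0$. Hence $AY=\beta$ always.

### 6.1. Dependence on the accuracy

Encoding a hard polytope in a knapsack equation is a known approach [2]. We use a short encoding that is unaffected by enlarging the bounds.

**Proposition 7.** *Let $h\ge2$ be even, $0\le\epsilon\le2^{-h}$, $M=kh$ and $n=\binom M2$. There is $A\in\mathbb Z_+^{k\times n}$ such that every $K$ satisfying (2) with $u=\mathbf 1$ has an affine section that projects onto the perfect matching polytope of the complete graph on $M$ vertices.*

*Proof.* Label the vertices $(g,l)$, with $1\le g\le k$ and $0\le l<h$. Give vertex $(g,l)$ the weight $2^le_g$, where $e_g$ is the $g$-th unit vector. The column of an edge is the sum of the weights of its two ends. Put $\beta=(2^h-1)\mathbf 1$, and take the section given by (9), $y=x$ and $x(N)=M/2$. Every perfect matching $\chi$ gives the point $(\chi,\chi,\|\beta\|^2)$ of this section.

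Conversely, the hull of $X((1+\epsilon)\mathbf 1)$ is closed. So a point of the section is the mean of a random point of that set with $AY=\beta$. It follows that $(1+\epsilon)A\xi\ge\beta$. Since $A\xi$ is integer and $(1+\epsilon)(2^h-2)<2^h-1$, we get $A\xi\ge\beta$. As $Ax=Ay=\beta$, in fact $A\xi=\beta$ always. Thus, for every $g$,

$$\sum_{l<h}2^l\deg_\xi(g,l)=2^h-1.$$

Writing $2^h-1$ as a sum of powers of two takes at least $h$ terms, and exactly $h$ only if the terms are distinct. Hence $\xi(N)\ge M/2$, with equality only for perfect matchings. Since $x(N)=M/2$, the vector $\xi$ is always a perfect matching. ∎

The preprint [20] proves that every semidefinite formulation of this polytope has size $2^{\Omega(M)}$. Taking $h$ as large as possible gives the bound $(1/\epsilon)^{\Omega(k)}$ for $0<\epsilon\le1/4$. Taking $k=1$ and $\epsilon=0$ shows that the rank-one set of [1], with arbitrary bounds added, requires size $2^{\Omega(\sqrt n)}$.

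**Remark 2.** The proof also applies to $f(z)=\|z-\beta\|_1$, with $t=0$ in place of (9). For linear formulations of that set, both bounds follow from Rothvoss's theorem [23] without using [20].

### 6.2. Dependence on the dimension

Let $\deg_{\rm sos}\varphi$ be the least $D$ such that $\varphi:\{0,1\}^m\to\mathbb R_+$ is a sum of squares of polynomials of degree at most $D/2$ on the cube. We use three known results.

1. There is an integer $\Delta$ such that, for every large $m$, some unsatisfiable system of $\Delta m$ parity equations in $m$ variables, with three variables per equation, has the following property. The function $\varphi=(\text{number of violated equations})-1$ has $\deg_{\rm sos}\varphi=\Omega(m)$ [13, 24].
2. For $d\ge2m$, the matrix $(\varphi(z_S))$, indexed by $z\in\{0,1\}^d$ and the $m$-subsets $S$ of $\{1,\dots,d\}$, has positive semidefinite rank at least $C_\varphi(d/\log d)^{(\deg_{\rm sos}\varphi-2)/4}$, where $C_\varphi>0$ [18].
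3. If a polytope has a semidefinite formulation of size $q$, then every matrix of slacks of valid inequalities at its points has positive semidefinite rank at most $q+1$ [12].

**Proposition 8.** *There are constants $\gamma>0$ and $C_k>0$, $k\ge1$, with the following property. For all $k$ and $n$ there is $A\in\mathbb Z^{k\times n}$ such that every semidefinite formulation of a set $K$ with*

$$\operatorname{conv}X(\mathbf 1)\subseteq K\subseteq\operatorname{cl\,conv}X(\infty)$$

*has size at least $C_kn^{\gamma k}$.*

*Proof.* The section $y=0$, $t=0$ is an $n$-dimensional cube, so the size is at least $\sqrt n$. This settles every bounded range of $k$. The constant $C_k$ absorbs small $n$.

For large $k$, put $m=\lfloor k/(4\Delta)\rfloor$ and $d=\lfloor(n/(\Delta m))^{1/3}\rfloor$, and take the system in fact 1. Introduce a column $(e,\ell)$ for each equation $e$ and each assignment $\ell$ of labels in $\{1,\dots,d\}$ to its three variables. Let $Ay=\beta$ consist of the rows

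$$\sum_\ell y_{e,\ell}=1,\qquad\sum_\ell\ell(j)\,y_{e,\ell}=\sum_\ell\ell(j)\,y_{e',\ell}.$$

There is one row of the first kind for each equation $e$. There is one row of the second kind for each variable $j$ and each pair $e,e'$ of consecutive equations among those containing $j$. This makes at most $4\Delta m\le k$ rows. The rows of the first kind make $\|Ay\|^2$ coercive on $y\ge0$, so $\operatorname{conv}X(\infty)$ is closed by §2.1.

Take the section of $K$ given by (9) and $x(N)=\Delta m$. In a random point of $X(\infty)$ whose mean lies in this section, each equation has at least one active column. Since $x(N)=\Delta m$, it has exactly one, and that column has $Y=1$. The rows of the second kind then force the active columns to be the restrictions of a single labeling $\ell$ of all $m$ variables. Conversely, the incidence vector $\chi^\ell$ of these restrictions gives the point $(\chi^\ell,\chi^\ell,\|\beta\|^2)\in X(\mathbf 1)$ of the section. So the section projects onto $\operatorname{conv}\{\chi^\ell\}$.

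For $z\in\{0,1\}^d$, consider the inequality $\sum x_{e,\ell}\ge1$, where the sum is over the columns for which the values $z_{\ell(j)}$ violate $e$. Its slack at $\chi^\ell$ is $\varphi(z_{\ell(1)},\dots,z_{\ell(m)})\ge0$, so it is valid. The increasing labelings give the matrix in fact 2. By fact 3, the size is at least $C_\varphi(d/\log d)^{\Omega(k)}-1$, which proves the claim. ∎

**Theorem 4.** *There are constants $\gamma>0$ and $C_k>0$, $k\ge1$, with the following property. If $0<\epsilon\le1/4$ and $n\ge(k\log_2\epsilon^{-1})^2$, then for some $A\in\mathbb Z^{k\times n}$ and $u=\mathbf 1$, every semidefinite formulation of a set satisfying (2) has size at least $C_k(n/\epsilon)^{\gamma k}$.*

*Proof.* Proposition 7, together with [20], gives an instance that requires size $(1/\epsilon)^{\Omega(k)}$. Proposition 8 gives one that requires size $n^{\Omega(k)}$. Take the instance with the larger bound, and use $\max\{n,1/\epsilon\}\ge(n/\epsilon)^{1/2}$. ∎

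## 7. Conclusions

The rank-one convex hull of [1] is the limit of a closed formula that holds for equal finite bounds and under matroid constraints. For arbitrary bounds no compact exact formulation exists. With the bounds relaxed by a factor $1+\epsilon$, the worst-case size for fixed rank $k$ is $(n/\epsilon)^{\Theta(k)}$ in the range of Theorem 4. We have not determined the constant in this exponent, nor whether the additive term in Corollary 1(a) can be removed in general. We report no computations. The formulation in Theorem 2 is small enough to implement directly, whereas Theorem 3 is mainly a statement about complexity.
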